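\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Sym}{\mathrm{S}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Enriques surfaces as fiber products and their Fano hosts]%
{Enriques surfaces as fiber products\\[1ex]and their Fano hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Writing a general Enriques surface as the fiber product of two quadratic self-maps of the plane,
we give a short proof that its derived category embeds into that of a smooth Fano fourfold
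with diagonal Hodge diamond.
\end{abstract}

\maketitle

There are two elementary tests for the existence of a full exceptional collection
in the bounded derived category $\bD(X)$ of a smooth complex projective variety $X$.
The Hodge diamond must be \emph{diagonal}, meaning that $h^{p,q}(X) = 0$ whenever $p \ne q$,
and the Grothendieck group $K_0(X)$ must be torsion free, because the collection would give a basis of it.

As is well known, an Enriques surface $S$ passes the first test and fails the second.
To see the torsion, take $\kappa = [\omega_S] - 1 \in K_0(S)$, which is nonzero because its determinant is nontrivial.
Since $\omega_S^{\otimes 2}$ is trivial, $\kappa^2 = -2\kappa$,
and since multiplication by $\kappa$ lowers the filtration by dimension of support, $4\kappa = \kappa^3 = 0$.
Thus $K_0(S)$ has an element of order~$2$.

Bondal asked whether the first test is sufficient for Fano varieties.
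Kuznetsov~\cite{K} showed that it is not.
For a general Enriques surface $S$ he found a Fano sixfold with diagonal Hodge diamond
whose derived category consists of $\bD(S)$ and $36$ exceptional bundles,
and for the special Enriques surfaces called Reye congruences he found a Fano fourfold.
His proof places a general $S$ in a resolution of the join of two Veronese surfaces,
identifies it there by means of a ramified double cover and computations of the canonical class and of cohomology,
and then uses the semiorthogonal decomposition of a universal divisor.
Recently Tufo~\cite{T} replaced the sixfold by the fourfold $\Bl_S(\PP^2 \times \PP^2)$.
He starts from Kuznetsov's description of $S$, and uses the theory of degeneracy loci of general morphisms of bundles
to move $S$ to $\PP^2 \times \PP^2$ and to recognize a Fano complete intersection in $(\PP^2)^3$ as the blowup.

The purpose of this note is to reach Tufo's fourfold without any of these intermediate steps.
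The classical equations $f(x) = g(y)$ of the K3 cover, on which both earlier proofs also rely,
say directly that $S$ is the fiber product of two quadratic maps $f,g \colon \PP^2 \to \PP^2$.
So $S$ is cut out in $\PP^2 \times \PP^2$ by equations of bidegree $(2,2)$,
while the anticanonical class has bidegree $(3,3)$.
By the following standard lemma nothing more is needed.

\begin{lemma}[{cf.~\cite[\S1]{P}}]
\label{lemma:fano}
Let $P$ be a smooth projective variety, and let $Z \subset P$ be a smooth subvariety of codimension~$2$
which is cut out, as a scheme, by global sections of a line bundle $\cO(D)$.
If $-K_P - D$ is ample, then $\Bl_Z P$ is a smooth Fano variety.
\end{lemma}

\begin{proof}
Let $\pi \colon \Bl_Z P \to P$ be the blowup and $E$ its exceptional divisor.
The sections, say $n+1$ of them, generate the $\cO_P$-algebra $\bigoplus_{k \ge 0} I_Z^k(kD)$.
Hence they give a closed embedding $\Bl_Z P \subset P \times \PP^n$,
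under which the hyperplane class of $\PP^n$ restricts to $\pi^*D - E$.
Therefore
\begin{equation*}
-K_{\Bl_Z P} = \pi^*(-K_P - D) + (\pi^*D - E)
\end{equation*}
is the restriction of an ample class on $P \times \PP^n$.
\end{proof}

We also use the usual formulas for such a blowup.
Let $\iota \colon E \to \Bl_Z P$ and $\rho \colon E \to Z$ be the natural maps.
By~\cite[Theorem~4.3]{O} the functors $\pi^*$ and $\Phi = \iota_*\rho^*(-) \otimes \cO(E)$ are fully faithful
and give a semiorthogonal decomposition
\begin{equation}
\label{eq:sod}
\bD(\Bl_Z P) = \langle \Phi(\bD(Z)), \pi^*\bD(P) \rangle,
\quad\text{so that}\quad
K_0(\Bl_Z P) \cong K_0(Z) \oplus K_0(P).
\end{equation}
By~\cite[Theorem~7.31]{Vo} the Hodge numbers are
\begin{equation}
\label{eq:hodge}
h^{p,q}(\Bl_Z P) = h^{p,q}(P) + h^{p-1,q-1}(Z).
\end{equation}

We apply the lemma three times: to Reye congruences, to general Enriques surfaces
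(this is the main result, Theorem~\ref{theorem:general}), and finally to recover the sixfold of~\cite{K}.

\bigskip

The first application is immediate and is not used later.
Let $W$ be a general $4$-dimensional space of quadratic forms on $\CC^4$,
and let $\cU$ be the tautological bundle on $\Gr(2,4)$.
The \emph{Reye congruence} of $W$ is the subscheme $S \subset \Gr(2,4)$
defined by the maximal minors of the restriction map $W \otimes \cO \to \Sym^2\cU^\vee$.
It is a smooth Enriques surface, see~\cite{C-reye} or~\cite[Theorem~3.1]{V22}.

\begin{theorem}[{\cite[Theorem~2]{K}}]
\label{theorem:reye}
For a Reye congruence $S$ as above, $M = \Bl_S \Gr(2,4)$ is a Fano fourfold,
and $\bD(M)$ has a semiorthogonal decomposition into $\bD(S)$ and six exceptional bundles.
It has diagonal Hodge diamond, an element of order~$2$ in $K_0(M)$, and no full exceptional collection.
\end{theorem}

\begin{proof}
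The minors are sections of $\det \Sym^2\cU^\vee \cong \cO(3)$ and the anticanonical bundle of $\Gr(2,4)$ is $\cO(4)$,
so Lemma~\ref{lemma:fano} applies.
The Grassmannian has diagonal Hodge diamond and a full exceptional collection of six bundles~\cite{Ka},
so the rest follows from~\eqref{eq:sod} and~\eqref{eq:hodge}.
\end{proof}

\bigskip

We turn to general Enriques surfaces.
Let $f = (f_0,f_1,f_2)$ and $g = (g_0,g_1,g_2)$ be triples of quadratic forms
in the variables $x = (x_0,x_1,x_2)$ and $y = (y_0,y_1,y_2)$ respectively.
Consider the scheme and the involution
\begin{equation}
\label{eq:k3}
T = \{ (x:y) \in \PP^5 \mid f(x) = g(y) \},
\qquad
\tau(x:y) = (x:-y).
\end{equation}
We use the following classical fact, see~\cite[VIII.18]{B}, \cite{C-models}, \cite{V83}:
\begin{quote}
\emph{Every Enriques surface in a dense open subset of the moduli space is isomorphic to $S = T/\tau$,
where $T$ is a smooth surface of the form~\eqref{eq:k3} on which $\tau$ acts freely.}
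\end{quote}
From now on $S$ is any Enriques surface with such a presentation.
The fixed locus of $\tau$ in $\PP^5$ consists of the planes $x = 0$ and $y = 0$.
Since $T$ misses them, we have $f(x) \ne 0$ for $x \ne 0$ and $g(y) \ne 0$ for $y \ne 0$.
In other words, $f$ and $g$ define morphisms $\PP^2 \to \PP^2$.
Their fiber product is the subscheme
\begin{equation}
\label{eq:minors}
Z = \{ f_i(x)g_j(y) = f_j(x)g_i(y),\ \ 0 \le i < j \le 2 \} \subset \PP^2 \times \PP^2.
\end{equation}

This determinantal model of an Enriques surface appears, for general $f$ and $g$,
in the work of Ottem and Suzuki~\cite[Lemma~2.1]{OS}, and is the one used in~\cite{T}.
We obtain it from a simple remark: on $Z$ the vectors $f(x)$ and $g(y)$ are proportional,
and one passes from $Z$ to $T$ by extracting a square root of their ratio.

\begin{lemma}
\label{lemma:fiber-product}
The morphism $T \to \PP^2 \times \PP^2$, $(x:y) \mapsto ([x],[y])$, induces an isomorphism of schemes $S \cong Z$.
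\end{lemma}

\begin{proof}
The morphism is $\tau$-invariant, and the assertion is local on $\PP^2 \times \PP^2$.
The affine open sets $U = \{x_iy_jg_k(y) \ne 0\}$ form a covering; by symmetry we take $k = 0$.
On $U$ normalize $x_i = y_j = 1$ and put
\begin{equation*}
u = f_0/g_0,
\qquad
h_1 = f_1 - ug_1,
\qquad
h_2 = f_2 - ug_2.
\end{equation*}
Then $Z \cap U$ has coordinate ring $R = \cO(U)/(h_1,h_2)$.
The function $u$ is invertible in $R$, because $f = ug$ on $Z \cap U$ and $f$ vanishes nowhere.

The part of $\PP^5$ lying over $U$ is $U \times \CC^*$, with points $(x:ty)$ and with $\tau$ acting by $t \mapsto -t$.
Here the equations of $T$ read $f(x) = t^2g(y)$, that is, $t^2 = u$ and $h_1 = h_2 = 0$.
So the preimage of $U$ in $T$ has coordinate ring
\begin{equation*}
R[t,t^{-1}]/(t^2 - u) = R \oplus Rt,
\end{equation*}
whose ring of $\tau$-invariants is $R$.
\end{proof}

\begin{theorem}[{cf.~\cite[Theorem~4]{K}, \cite[Theorem~1.1]{T}}]
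\label{theorem:general}
Let $S = T/\tau$ be as above, for instance a general Enriques surface.
Then $X = \Bl_S(\PP^2 \times \PP^2)$ is a smooth Fano fourfold, and there is a semiorthogonal decomposition
\begin{equation*}
\bD(X) = \langle \bD(S), L_1, \dots, L_9 \rangle
\end{equation*}
with exceptional line bundles $L_1,\dots,L_9$.
The variety $X$ has diagonal Hodge diamond, an element of order~$2$ in $K_0(X)$, and no full exceptional collection.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:fiber-product} the smooth surface $S$ is cut out in $\PP^2 \times \PP^2$
by the three equations~\eqref{eq:minors} of bidegree $(2,2)$.
As $(3,3) - (2,2)$ is ample, $X$ is Fano by Lemma~\ref{lemma:fano}.

The line bundles $\cO(i,j)$, $0 \le i,j \le 2$, ordered lexicographically,
form a full exceptional collection $L_1,\dots,L_9$ on $\PP^2 \times \PP^2$.
So~\eqref{eq:sod} gives the decomposition, and shows that $K_0(X) \cong K_0(S) \oplus \ZZ^9$ has an element of order~$2$.
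This rules out a full exceptional collection.
By~\eqref{eq:hodge} the Hodge diamond is diagonal, with entries $1,3,13,3,1$.
\end{proof}

\bigskip

This completes the proof of the main result.
Next we check that the statement of~\cite[Theorem~4]{K} about the original sixfold follows from it by one more blowup.
Let $Q = (\PP^2)^3$, with coordinates $x,y,z$, and put
\begin{equation*}
a = \sum z_if_i(x),
\qquad
b = \sum z_ig_i(y).
\end{equation*}
The sixfold associated with $S$ in~\cite{K} is the divisor
\begin{equation*}
Y = \{ \lambda a = \mu b \} \subset \PP_Q(\cO(-2,0,0) \oplus \cO(0,-2,0)),
\end{equation*}
where $(\lambda:\mu)$ are the coordinates along the fibers.

\begin{corollary}
\label{corollary:sixfold}
The variety $Y$ is a smooth Fano sixfold,
and $\bD(Y)$ has a semiorthogonal decomposition into $\bD(S)$ and $36$ exceptional line bundles.
It has diagonal Hodge diamond, an element of order~$2$ in $K_0(Y)$, and no full exceptional collection.
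\end{corollary}

\begin{proof}
Over the open set $U$ from the proof of Lemma~\ref{lemma:fiber-product} the equation $b = 0$ eliminates $z_0$,
and then $a = 0$ becomes $z_1h_1 + z_2h_2 = 0$, the equation of the blowup of $S \cap U$.
Hence $\{a = b = 0\} \subset Q$ is isomorphic to $X$.
In turn, $\lambda a = \mu b$ is the equation of the blowup of $Q$ along this subvariety, so $Y \cong \Bl_X Q$.
The forms $y_i^2a$ and $x_i^2b$ of degree $(2,2,1)$ cut out $X$, so $Y$ is Fano by Lemma~\ref{lemma:fano}.
The last sentence of the corollary follows from Theorem~\ref{theorem:general} by~\eqref{eq:sod} and~\eqref{eq:hodge}.

Let $\cA \subset \bD(Y)$ be generated by the pullbacks of $L_1,\dots,L_9$,
let $H$ be the hyperplane class of the third factor of $Q$, and let $E \subset Y$ be the exceptional divisor.
By~\eqref{eq:sod} and Theorem~\ref{theorem:general},
\begin{equation*}
\bD(Y) = \langle \bD(S), L_1(E)|_E, \dots, L_9(E)|_E, \cA, \cA(H), \cA(2H) \rangle.
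\end{equation*}
In view of the sequences $0 \to L_i \to L_i(E) \to L_i(E)|_E \to 0$,
the nine torsion sheaves together with $\cA$ generate the same subcategory as $\cA$ and $\cA(E)$.
Each of $Y$ and $E$ is obtained from $\PP^2 \times \PP^2$ by one projective bundle and one smooth blowup,
so $N = L_i^{-1} \otimes L_j$ has, via pullback, the same cohomology on all three varieties.
Therefore $\operatorname{Ext}^\bullet(L_i(E),L_j) = H^\bullet(Y,N(-E)) = 0$, and we obtain
\begin{equation*}
\bD(Y) = \langle \bD(S), \cA, \cA(E), \cA(H), \cA(2H) \rangle.
\qedhere
\end{equation*}
\end{proof}

\begin{remark}
In the language of Bondal's Fano visitor problem, $X$ and $Y$ are \emph{Fano hosts} of $S$.
Since no general position argument enters our proof, it applies to every Enriques surface without smooth rational curves.
Indeed, by results of Cossec and Verra (see~\cite[\S3]{L}), any Enriques surface has a nef line bundle $L$ with $L^2 = 4$
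whose pullback maps the K3 cover equivariantly onto a surface of the form~\eqref{eq:k3},
this map being the contraction of the curves of degree zero.
In the absence of smooth rational curves $L$ is ample, so the map is an isomorphism.
\end{remark}

\begin{thebibliography}{Ver83}

\bibitem[B]{B}
A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

\bibitem[C1]{C-models}
F.~Cossec, \emph{Projective models of Enriques surfaces}, Math. Ann. \textbf{265} (1983), 283--334.

\bibitem[C2]{C-reye}
F.~Cossec, \emph{Reye congruences}, Trans. Amer. Math. Soc. \textbf{280} (1983), 737--751.

\bibitem[Ka]{Ka}
M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces},
Invent. Math. \textbf{92} (1988), 479--508.

\bibitem[Ku]{K}
A.~Kuznetsov, \emph{Embedding derived categories of Enriques surfaces into derived categories of Fano varieties},
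arXiv:1802.03762.

\bibitem[L]{L}
C.~Liedtke, \emph{Arithmetic moduli and lifting of Enriques surfaces},
J. Reine Angew. Math. \textbf{706} (2015), 35--65; arXiv:1007.0787.

\bibitem[O]{O}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves},
Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem[OS]{OS}
J.~C.~Ottem and F.~Suzuki, \emph{A pencil of Enriques surfaces with non-algebraic integral Hodge classes},
Math. Ann. \textbf{377} (2020), 183--197.

\bibitem[P]{P}
Yu.~Prokhorov, \emph{Fano threefolds}, arXiv:2511.22197.

\bibitem[T]{T}
F.~Tufo, \emph{On the Fano dimension of an Enriques surface}, arXiv:2602.03385.

\bibitem[Ve1]{V83}
A.~Verra, \emph{The \'etale double covering of an Enriques surface},
Rend. Sem. Mat. Univ. Politec. Torino \textbf{41} (1983), 131--167.

\bibitem[Ve2]{V22}
A.~Verra, \emph{From Enriques surface to Artin--Mumford counterexample}, arXiv:2211.01509.

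\bibitem[Vo]{Vo}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
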